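# Parisian reflection in one Poisson step: a short proof of the Avram–Pérez–Yamazaki identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avram, Pérez and Yamazaki computed the joint Laplace transform of the exit time and the total capital injection for a spectrally negative Lévy process that is pushed up to zero at Poisson times. Their proof treats bounded and unbounded variation separately, the latter by excursion theory. We give a short proof of the full theorem that covers both cases at once. It uses only the Markov property and the classical exit and resolvent formulas for an interval. The same computation proves the four other main theorems of their paper.

## 1. The theorem

Let $X$ be a Lévy process with no positive jumps that is not the negative of a subordinator. Write $\mathbb E_x$ for expectation when $X(0)=x$, and put $\kappa(\lambda)=\log \mathbb E_0e^{\lambda X(1)}$. For $s\ge0$, the scale function $W_s\ge 0$ vanishes on $(-\infty,0)$, is continuous and strictly increasing on $[0,\infty)$, and satisfies
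$$\int_0^\infty e^{-\lambda x}W_s(x)\,dx=\frac1{\kappa(\lambda)-s}\qquad\text{for large }\lambda .$$
Put $Z_s(x)=1+s\int_0^xW_s(y)\,dy$ and $y^\pm=\max(\pm y,0)$.

Let $e_1<e_2<\cdots$ be the epochs of an independent Poisson process of rate $r>0$. The process with *Parisian reflection*, $X_r=X+R$, moves like $X$ between epochs. At each epoch it is moved from its current position $y$ to $y^+$. The amount $y^-$ is added to the total injection $R$, which starts at $0$.

Fix $a<0<b$ and $q,\theta\ge0$, and put
$$p=q+r,\qquad \zeta^+=\inf\{t>0:X_r(t)>b\},\qquad \zeta^-=\inf\{t>0:X_r(t)<a\}.$$

For locally bounded Borel functions on $\mathbb R$, let $(f_1*f_2)(x)=\int_0^xf_1(x-y)f_2(y)\,dy$ if $x>0$, and let it be $0$ if $x\le0$. Define
$$Tf=f-r\,W_q*f,\qquad W^{d}=T\big[W_p(\cdot-d)\big]\quad(d\le0),\qquad Z^a=T\big[Z_p(\cdot-a)\big],$$
and
$$
\begin{aligned}
H_\theta(x)&=\frac{W^a(x)}{W_p(-a)}+r\int_0^{-a}e^{-\theta u}\Big[W^a(x)\frac{W_p(u)}{W_p(-a)}-W^{-u}(x)\Big]du,\\
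I(x)&=Z^a(x)-W^a(x)\frac{Z_p(-a)}{W_p(-a)}.
\end{aligned}
$$
These are the functions $W^d_{q,r}$, $Z^a_{q,r}$, $\mathcal H^a_{q,r}(\cdot,\theta)$ and $\mathcal I^a_{q,r}$ of [1].

**Theorem 1** ([1, Theorem 3.1]). *For all $x\le b$,*
$$
\begin{aligned}
g(x)&:=\mathbb E_x\big[e^{-q\zeta^+-\theta R(\zeta^+)};\ \zeta^+<\zeta^-\big]=\frac{H_\theta(x)}{H_\theta(b)},\\
h(x)&:=\mathbb E_x\big[e^{-q\zeta^--\theta R(\zeta^-)};\ \zeta^-<\zeta^+\big]=I(x)-\frac{H_\theta(x)}{H_\theta(b)}\,I(b).
\end{aligned}
$$

## 2. Previous work and what is new

**The known proof.** Avram, Pérez and Yamazaki [1] stop the process when it first goes below $0$. They handle the overshoot with a lemma of Loeffen, Renaud and Zhou [2], and then solve for $g(0)$ and $h(0)$.

When $X$ has unbounded variation, it goes below its starting point immediately, so the equation at $0$ reads $g(0)=g(0)$. For that case, [1] proves an excursion-measure version of the overshoot lemma, building on Pardo, Pérez and Rivero [3], and computes several excursion measures. Reflection at $b$ requires a further overshoot formula, which is proved by approximation with processes of bounded variation. I know of no other published proof of Theorem 1.

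**Related methods.** Avram and Zhou [4] collect Parisian identities of this kind and deal with unbounded variation by a perturbation argument. Pérez and Yamazaki [5] treat Parisian reflection from above, again in two separate cases.

Two other papers are closer in method to this one.

- Li and Palmowski [6] use Poisson arguments and Volterra equations to study state-dependent killing. Their Lemma 2.1 changes the index of the scale function in such an equation, using the algebra behind (4) below.
- Palmowski, Beelders, Ramsden and Papaioannou [7] condition on the first Poisson epoch for a different reset rule, $y\mapsto\rho y$. They solve the resulting equation for $q>0$ by the Banach fixed point theorem and obtain a Neumann series.

**What is new.** The formulas are those of [1], and neither first-epoch conditioning nor identity (4) is new. The contribution is the proof, which rests on the following observation. Stop at the first epoch, *whether or not it causes an injection*. For the rule $y\mapsto y^+$, negative positions then contribute only the single unknown value at $0$. Positive positions contribute a convolution, and this convolution is removed exactly by the operator $T$ in the statement of the theorem.

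The resulting proof has no case distinction, and $q=0$ needs no separate treatment. It uses no overshoot law, Lévy measure, excursion measure, approximation, series or fixed point theorem. Its only inputs from fluctuation theory are the textbook formulas (1)–(3), which [1] also takes as given. Section 4 obtains Theorems 3.2–3.5 of [1] in the same way. The limiting corollaries of [1], where $a\to-\infty$ or $b\to\infty$, are not rederived.

## 3. Proof of Theorem 1

### Classical facts

Let $\tau^+$ and $\tau^-$ be the first passage times of $X$ itself above $b$ and below $a$, and let $\tau=\tau^+\wedge\tau^-$. For $x\le b$ and bounded Borel $\varphi$ on $[a,b]$, Theorems 8.1 and 8.7 of [8] state that
$$\mathbb E_x[e^{-p\tau};\tau^+<\tau^-]=\frac{W_p(x-a)}{W_p(b-a)},\tag{1}$$
$$\mathbb E_x[e^{-p\tau};\tau^-<\tau^+]=Z_p(x-a)-\frac{W_p(x-a)}{W_p(b-a)}Z_p(b-a),\tag{2}$$
$$\mathbb E_x\int_0^\tau e^{-pt}\varphi(X(t))\,dt=\int_a^b\Big[\frac{W_p(x-a)}{W_p(b-a)}W_p(b-y)-W_p(x-y)\Big]\varphi(y)\,dy.\tag{3}$$

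Since $\frac1{\kappa-p}-\frac1{\kappa-q}=\frac r{(\kappa-p)(\kappa-q)}$, uniqueness of Laplace transforms gives $W_p-W_q=r\,W_q*W_p$. Expanding the brackets below, we get
$$T(f+rW_p*f)=f=Tf+rW_p*(Tf)\tag{4}$$
for every locally bounded Borel $f$. Note also that $Tf(x)$ depends only on the values of $f$ on $(-\infty,x]$.

### The proof

Let $A,B\in\mathbb R$ and $v=Ag+Bh$. This is a bounded Borel function on $(-\infty,b]$.

**Step 1: condition on the first epoch.** Before $e_1$ we have $X_r=X$ and $R=0$. If $e_1<\tau$ and $X(e_1)=y$, the process receives the injection $y^-$ and starts afresh from $y^+$. The time $e_1$ is exponential with rate $r$ and independent of $X$. The Markov property therefore gives
$$v(x)=A\,\mathbb E_x[e^{-p\tau};\tau^+<\tau^-]+B\,\mathbb E_x[e^{-p\tau};\tau^-<\tau^+]+\mathbb E_x\int_0^\tau e^{-pt}\varphi(X(t))\,dt,$$
where $\varphi(y)=re^{-\theta y^-}v(y^+)$.

Insert (1)–(3). At $x=b$ this gives $v(b)=A$. Collecting all multiples of $W_p(x-a)$ into one term, we also get a constant $c$ such that
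$$v(x)=c\,W_p(x-a)+B\,Z_p(x-a)-\int_a^bW_p(x-y)\varphi(y)\,dy,\qquad x\le b.\tag{5}$$

**Step 2: apply $T$.** Split the integral in (5) at $y=0$:
$$v(x)+r(W_p*v)(x)=c\,W_p(x-a)+B\,Z_p(x-a)-r\,v(0)\int_0^{-a}e^{-\theta u}W_p(x+u)\,du.\tag{6}$$
Apply $T$ to both sides. By (4) and Fubini's theorem,
$$v(x)=c\,W^a(x)+B\,Z^a(x)-r\,v(0)\int_0^{-a}e^{-\theta u}W^{-u}(x)\,du,\qquad x\le b.\tag{7}$$

**Step 3: evaluate at $0$ and at $b$.** At $x=0$, equation (6) reads
$$c\,W_p(-a)=v(0)\Big(1+r\int_0^{-a}e^{-\theta u}W_p(u)\,du\Big)-B\,Z_p(-a).$$
Since $W_p(-a)>0$, we can substitute for $c$ in (7). By the definitions of $H_\theta$ and $I$, the result is
$$v(x)=v(0)H_\theta(x)+B\,I(x),\qquad x\le b.$$
In particular, $A=v(0)H_\theta(b)+BI(b)$.

The choice $(A,B)=(1,0)$ gives $g(0)H_\theta(b)=1$. Hence $H_\theta(b)\ne0$ and $g=H_\theta/H_\theta(b)$. The choice $(A,B)=(0,1)$ gives $h(0)=-I(b)/H_\theta(b)$, and hence the formula for $h$. ∎

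**Remark.** The form of the weight $e^{-\theta u}$ played no role. The proof is unchanged if each injection of size $u>0$ contributes a Borel factor $w(u)\in[0,1]$. Taking $w=0$ gives
$$\mathbb E_x\Big[e^{-q\tau^+-r\int_0^{\tau^+}\mathbf 1\{X(t)<0\}\,dt};\ \tau^+<\tau^-\Big]=\frac{W^a(x)}{W^a(b)}.$$
Thus this occupation-time identity of [2] is a by-product of the argument rather than an input.

## 4. The four companion theorems

Let $Y_r=X+\hat R-\hat L$ be the process that moves between epochs like $X$ reflected from above at $b$, and is moved from $y$ to $y^+$ at each epoch. Here $\hat R$ is the total injection, and $\hat L$ is the total amount of reflection at $b$, that is, the dividends. Let $\hat\zeta=\inf\{t>0:Y_r(t)<a\}$, and define
$$K(x)=r\int_0^{-a}u\Big[W^a(x)\frac{W_p(u)}{W_p(-a)}-W^{-u}(x)\Big]du.$$
Section 5 checks that $-K$ is the function $h^a_{q,r}$ of [1]. Primes denote right derivatives.

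In (b)–(d) below we exclude the case where $q=0$ and $X$ is a deterministic drift. In that case $H_\theta=1$ on $[0,\infty)$, so the denominators vanish and the formulas have no meaning.

**Theorem 2** ([1, Theorems 3.2–3.5]). *For all $x\le b$,*
$$
\begin{aligned}
&\text{(a)}&\mathbb E_x\int_0^{\zeta^+\wedge\zeta^-}e^{-qt}\,dR(t)&=K(x)-\frac{H_0(x)}{H_0(b)}K(b),\\
&\text{(b)}&\mathbb E_x\big[e^{-q\hat\zeta-\theta\hat R(\hat\zeta)};\ \hat\zeta<\infty\big]&=I(x)-\frac{H_\theta(x)}{H_\theta'(b)}I'(b),\\
&\text{(c)}&\mathbb E_x\int_0^{\hat\zeta}e^{-qt}\,d\hat L(t)&=\frac{H_0(x)}{H_0'(b)},\\
&\text{(d)}&\mathbb E_x\int_0^{\hat\zeta}e^{-qt}\,d\hat R(t)&=K(x)-\frac{H_0(x)}{H_0'(b)}K'(b).
\end{aligned}
$$

For $x>b$, the process $Y_r$ pays the dividend $x-b$ at once and continues from $b$. This gives the remaining cases stated in [1].

### Classical facts

The function $W_s$ is locally absolutely continuous on $(0,\infty)$ and has a finite right derivative there, with $W_p'>0$ [8, Chapter 8]. Let $W_s(dz)=W_s(0)\delta_0(dz)+W_s'(z)\,dz$ be its Stieltjes measure.

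Let $Y=X-L$ be $X$ reflected from above at $b$, without injections. Let $\eta$ be its first passage time below $a$, and put $\ell=b-a$. For $x\le b$ and bounded Borel $\varphi$,
$$\mathbb E_x\int_0^\eta e^{-pt}\,dL(t)=\frac{W_p(x-a)}{W_p'(\ell)},\tag{8}$$
$$\mathbb E_x e^{-p\eta}=Z_p(x-a)-\frac{W_p(x-a)}{W_p'(\ell)}\,pW_p(\ell),\tag{9}$$
$$\mathbb E_x\int_0^\eta e^{-pt}\varphi(Y(t))\,dt=\frac{W_p(x-a)}{W_p'(\ell)}\int_{[0,\ell]}\varphi(b-z)\,W_p(dz)-\int_a^bW_p(x-y)\varphi(y)\,dy.\tag{10}$$
For (8) see [9, Proposition 1]. For (10) see [10, Theorem 1] or [8, Theorem 8.11]. Formula (9) follows from (10) with $\varphi=1$. These results are also taken as given in [1]. For a deterministic drift of speed $\mu$, which some sources exclude, (1)–(3) and (8)–(10) are immediate from $W_p(x)=e^{px/\mu}/\mu$, $x\ge0$.

We need one fact from calculus.

**Lemma 3.** *Let $\psi$ be locally bounded and right-continuous on $\mathbb R$, and zero on some left half-line. Then $x\mapsto\int_{\mathbb R}W_s(x-y)\psi(y)\,dy$ is continuous and has right derivative $\int_{[0,\infty)}\psi(x-z)\,W_s(dz)$.*

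*Proof.* By Fubini's theorem the function equals $\int\Psi(x-z)\,W_s(dz)$, where $\Psi(x)=\int_{-\infty}^x\psi(y)\,dy$. The function $\Psi$ is locally Lipschitz with right derivative $\psi$. For $x$ in a bounded set, only a bounded range of $z$ contributes. Dominated convergence gives both claims. ∎

Each of $H_\theta$, $I$ and $K$ is $T$ applied to a linear combination of $W_p(\cdot-a)$, $Z_p(\cdot-a)$ and $\int_a^0W_p(\cdot-y)w(-y)\,dy$, with $w$ continuous. By Lemma 3, all three are therefore continuous and right differentiable on $[0,\infty)$.

### Proof of Theorem 2

For (a), let $v$ be the left side of (a), and put $\theta=0$ and $(A,B,C)=(0,0,1)$. For (b)–(d), take any $A,B,C\in\mathbb R$ and let
$$v(x)=\mathbb E_x\Big[A\int_0^{\hat\zeta}e^{-qt-\theta\hat R(t)}d\hat L(t)+B\,e^{-q\hat\zeta-\theta\hat R(\hat\zeta)}\mathbf 1_{\{\hat\zeta<\infty\}}+C\int_0^{\hat\zeta}e^{-qt-\theta\hat R(t-)}d\hat R(t)\Big].$$
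We regard $X_r$ as killed at $\zeta^+\wedge\zeta^-$, and $Y_r$ as killed at $\hat\zeta$.

**The function $v$ is bounded.** Put $e_0=0$. Each injection before killing is at most $|a|$. By (8), the discounted dividends in the period $(e_n,e_{n+1}]$ have conditional mean at most $e^{-qe_n}W_p(\ell)/W_p'(\ell)$. It therefore suffices to bound
$$\sum_{n\ge0}\mathbb E_x[e^{-qe_n};\ \text{not killed before }e_n]$$
uniformly in $x$.

If $q>0$, the $n$th term is at most $(r/p)^n$. If $q=0$, let $\delta$ be the probability that within one period $X$ rises by more than $\ell$ (for $X_r$) or falls by more than $\ell$ (for $Y_r$). Such a move forces killing, and $\delta>0$ by our assumptions on $X$. The $n$th term is then at most $(1-\delta)^n$.

**The same computation applies.** Condition on $e_1$ as in Step 1, now with
$$\varphi(y)=r\big(e^{-\theta y^-}v(y^+)+Cy^-\big).$$
For $X_r$, formula (3) gives (5) and $v(b)=0$. For $Y_r$, the Markov property gives
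$$v(x)=A\,\mathbb E_x\int_0^\eta e^{-pt}dL(t)+B\,\mathbb E_xe^{-p\eta}+\mathbb E_x\int_0^\eta e^{-pt}\varphi(Y(t))\,dt.$$
By (8)–(10) this is again (5), with $c$ determined by
$$c\,W_p'(\ell)+B\,pW_p(\ell)-\int_{[0,\ell]}\varphi(b-z)\,W_p(dz)=A.\tag{11}$$

In both cases, (6) holds with the extra term $-rC\int_0^{-a}uW_p(x+u)\,du$ on the right. Call this new right side $F(x)$, and note that it is defined for all real $x$. Steps 2 and 3 show that $v$ agrees on $(-\infty,b]$ with
$$V:=TF=v(0)H_\theta+B\,I+C\,K.\tag{12}$$
For $X_r$, the condition $v(b)=0$ now gives (a).

**For $Y_r$, the boundary condition is $V'(b)=A$.** By (4), $V+rW_p*V=F$ on all of $\mathbb R$. Extend $\varphi$ by $rV$ on $(b,\infty)$ and by $0$ on $(-\infty,a)$. This extension is locally bounded and right-continuous, and the equation for $V$ becomes
$$V(x)=c\,W_p(x-a)+B\,Z_p(x-a)-\int_{\mathbb R}W_p(x-y)\varphi(y)\,dy,\qquad x\in\mathbb R.$$
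By Lemma 3, $V'(b)$ is exactly the left side of (11). Hence
$$A=v(0)H_\theta'(b)+B\,I'(b)+C\,K'(b).$$

The choice $(A,B,C)=(1,0,0)$ shows that $H_\theta'(b)\ne0$ for every $\theta\ge0$. We can therefore solve for $v(0)$ and substitute in (12). The choice $(0,1,0)$ gives (b). With $\theta=0$, the choices $(1,0,0)$ and $(0,0,1)$ give (c) and (d). ∎

## 5. The auxiliary closed forms

The statements in [1] also list closed forms for $H_0$, for $-K$ and for the derivatives. We check them here. They are not needed for the proofs above.

Put $\overline Z_s(x)=\int_0^xZ_s(y)\,dy$ and $\overline Z{}^a=T[\overline Z_p(\cdot-a)]$. We have $TW_p=W_q$, and $T$ commutes with $f\mapsto1*f$. Hence
$$TZ_p=1-r\,(1*W_q)+p\,(1*W_q)=Z_q,\qquad T\overline Z_p=\overline Z_q .$$
Direct integration gives
$$
\begin{aligned}
p\int_0^{-a}W_p(x+u)\,du&=Z_p(x-a)-Z_p(x),\\
p\int_0^{-a}uW_p(x+u)\,du&=-aZ_p(x-a)-\overline Z_p(x-a)+\overline Z_p(x).
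\end{aligned}
$$
Setting $x=0$ evaluates the integrals of $W_p(u)$ in the definitions of $H_0$ and $K$. Applying $T$ evaluates the integrals of $W^{-u}$. We obtain
$$H_0=\frac1p\Big(q\frac{W^a}{W_p(-a)}+rZ_q-rI\Big),\qquad -K=\frac rp\Big(\overline Z_q+\frac{\overline Z_p(-a)}{W_p(-a)}W^a-\overline Z{}^a-aI\Big).\tag{13}$$
These are the expressions for $\mathcal H^a_{q,r}(\cdot,0)$ and $h^a_{q,r}$ in [1].

Derivatives enter the identities only at $b$, so let $x>0$. Lemma 3 gives
$$(W^d)'(x)=W_p'(x-d)-r\int_{[0,x]}W_p(x-z-d)\,W_q(dz).$$
Together with Fubini's theorem, it also shows that $H_\theta'(x)$ is obtained by differentiating the definition of $H_\theta$ under the integral sign.

For $f\in C^1[0,\infty)$ we have $(Tf)'=T(f')-rf(0)W_q$ on $(0,\infty)$. Therefore
$$(Z^a)'=pW^a-rZ_p(-a)W_q,\qquad(\overline Z{}^a)'=Z^a-r\overline Z_p(-a)W_q .$$
Differentiating the definition of $I$ and the two formulas (13) now gives the expressions for $I'$, $H_0'$ and $-K'$ listed in [1].
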